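\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\fL}{\mathfrak{L}_{L,N}}
\newcommand{\King}{\overline{\nabla}}
\newcommand{\ud}{\,\mathrm{d}}

\title{A short proof of the Poisson--Dirichlet limit for inclusion processes
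with a slow phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Gabriel's theorem that mean--field
inclusion processes with a slow phase converge, in the thermodynamic limit, to
a modulated Poisson--Dirichlet diffusion. The main obstacle is instantaneous
condensation: one has to show that only a vanishing fraction of the sites
carries fast particles. We obtain this from one drift inequality for a sum of
harmonic numbers, which replaces the coupling and renewal arguments of the
original proof. The resulting bound is quantitative and holds for every initial
configuration. The limiting Feller process is constructed from the particle
system itself.
\end{abstract}

\noindent{\small\textit{Keywords.} Inclusion process, Poisson--Dirichlet
diffusion, condensation, Lyapunov function.}

\noindent{\small\textit{MSC classification.} Primary: 60K35, 60J25.
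Secondary: 82C22.}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Consider $N$ particles on the complete graph with $L$ sites, evolving on
$\Omega_{L,N}:=\{\eta\in\NN_0^L:\sum_i\eta_i=N\}$ according to
\begin{equation}\label{eq_IP}
\fL f(\eta)=\sum_{i,j=1}^L u_1(\eta_i)\,u_2(\eta_j)\,
\big[f(\eta^{i,j})-f(\eta)\big]\,.
\end{equation}
Here $\eta^{i,j}$ arises from $\eta$ by moving a particle from $i$ to $j$, with
$\eta^{i,j}=\eta$ if $i=j$ or $\eta_i=0$. The rates $u_1(n)=n$ and
$u_2(n)=n+\Theta/L$ define the inclusion process \cite{GKR07}. In the model
with a \emph{slow phase} there is a threshold $A$. Both rates are of order
$1/L$ for $n\le A$, and both are close to $n-A$ for $n>A$. We are interested in
the \emph{thermodynamic limit} $N,L\to\infty$ with $N/L\to\rho>0$.

The dynamics of condensation on a fixed graph were analysed in \cite{GRV13}. In
the thermodynamic limit, the stationary cluster sizes have Poisson--Dirichlet
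statistics \cite{JCG20,CGG22}; see \cite{BCGJ26} for other size-dependent
stationary weights. Without a slow phase, Chleboun, Gabriel and Grosskinsky
\cite{CGG24} showed that the ranked cluster sizes converge to the
Poisson--Dirichlet diffusion of Ethier and Kurtz \cite{EK81}. Gabriel
\cite[Theorem~2.2]{Gab25} then treated general $A$. The limit is a pair
$(X,Y)$, where $Y$ solves a differential equation for the slow phase and sets
the parameters of the diffusion $X$. To our knowledge, \cite{Gab25} contains
the only proof of this result so far.

The difficulty for $A\ge1$ is that the generators agree only up to an error of
order $K/L$, where $K$ is the number of sites with more than $A$ particles.
This error can be of order one, so one needs to know that $K=o(L)$ at most
times. In \cite[Section~5]{Gab25} this is shown by a priori bounds on the mass
of the fast phase, a reduction to a single site, a coupling of that site with a
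reflected random walk, and a renewal analysis of the excursions of the walk.

The purpose of this note is to replace that argument by the inequality
\begin{equation}\label{eq_key}
\fL H\le-\binom K2+CL\,,\qquad\text{where}\quad
H(\eta):=\sum_{i:\,\eta_i>A}\Big(1+\frac12+\dots+\frac1{\eta_i-A}\Big)\,.
\end{equation}
It expresses that each pair of sites above the threshold lowers $H$ at rate at
least one, whatever their occupations. Since $0\le H\le N$, it follows at once
that $K$ is $\mO(\sqrt L)$ on average over time. Two other parts of the proof
also become shorter. We compare the generators by one Taylor expansion, without
distinguishing four types of jumps, and we construct the limit without
auxiliary Wright--Fisher diffusions.

The overall scheme is that of \cite{Gab25}: a generator estimate with error
$K/L$, a martingale problem, and uniqueness through moment equations. The
appendix of that paper also points out that the particle system yields
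solutions of the martingale problem. The use of power sums goes back to
\cite{EK81}, and Feller processes on infinite-dimensional simplices were built
from approximating chains in \cite{BO09,Pet09}. Concave potentials are a
familiar tool for neutral dynamics. For instance, a square root is used for the
voter model in \cite{BGKM16}, and harmonic sums appear in the absorption times
of the Moran model \cite{Ewe04}. Our contribution is the inequality
\eqref{eq_key} and its use here. None of the results of these papers enters our
proofs. Besides textbook facts, we use two general criteria from \cite{EK86},
which are stated where they are needed.

\section{Setup and main result}

Fix $\rho>0$, $A\in\NN_0$ and constants $q_k,r_k\ge0$ for $0\le k\le A$, with
$q_0=0$.

\subsection{The modulated Poisson--Dirichlet diffusion}

Let
\[
\King:=\Big\{x_1\ge x_2\ge\dots\ge0:\ \|x\|_1:=\sum_i x_i\le1\Big\}\,,\qquad
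S_Y:=\Big\{y\in[0,1]^A:\ \sum_{k=0}^{A-1}y_k\le1\Big\}\,.
\]
With the product topology, $E:=\King\times S_Y$ is compact and metrisable. For
$A=0$ the set $S_Y$ is a single point. We always write
$y_A:=1-\sum_{k<A}y_k$, and terms with index $-1$ are zero. The coefficients of
the limit are
\begin{gather*}
\gamma(y):=\Big(1-\frac1\rho\sum_{k=0}^A k\,y_k\Big)_+\,,\qquad
\theta(y):=\sum_{k=0}^A(r_k-q_k)\,y_k\,,\\
b_k(y):=\rho\,\gamma(y)\big(q_{k+1}y_{k+1}+r_{k-1}y_{k-1}-(q_k+r_k)y_k\big)\,,
\qquad 0\le k<A\,,
\end{gather*}
and its state space is the compact set
$S:=\{(x,y)\in E:\|x\|_1\le\gamma(y)\}$.

For $m\ge2$ let $\varphi_m(x):=\sum_ix_i^m$. For $\bfm=(m_1,\dots,m_p)$ with
$p\ge0$ and $m_1\ge\dots\ge m_p\ge2$, put
$\varphi_\bfm:=\prod_l\varphi_{m_l}$ and $|\bfm|:=\sum_lm_l$. Let $\mD_X$ be
the span of the $\varphi_\bfm$, and let $\mD$ be the algebra generated by
$\mD_X$ and the coordinates $y_k$. The $\varphi_m$ are continuous on $\King$,
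because $x_i\le1/i$. They separate points, because
$x_1=\lim_m\varphi_m(x)^{1/m}$ and the other coordinates are recovered
inductively. By the Stone--Weierstrass theorem, $\mD_X$ is dense in $C(\King)$
and $\mD$ is dense in $C(E)$ and in $C(S)$.

At points with $\|x\|_1=\gamma$, the operator
\begin{equation}\label{eq_A}
\mA_{\gamma,\theta}=\sum_{i,j}x_i(\gamma\,\delta_{i,j}-x_j)\,
\partial_{x_i}\partial_{x_j}-\theta\sum_ix_i\,\partial_{x_i}
\end{equation}
acts, by the product rule and Euler's identity for homogeneous functions, as
\begin{equation}\label{eq_Apoly}
\begin{aligned}
\mA_{\gamma,\theta}\varphi_\bfm
&=\gamma\sum_lm_l(m_l-1)\,\varphi_{m_l-1}\prod_{j\ne l}\varphi_{m_j}
+\gamma\sum_{l\ne l'}m_lm_{l'}\,\varphi_{m_l+m_{l'}-1}
\prod_{j\ne l,l'}\varphi_{m_j}\\
&\quad-|\bfm|\big(|\bfm|-1+\theta\big)\varphi_\bfm\,,
\qquad\text{with $\varphi_1$ read as $\gamma$.}
\end{aligned}
\end{equation}
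We take \eqref{eq_Apoly} as the definition of $\mA_{\gamma,\theta}$ at all
$x\in\King$, and set
\[
\mL f:=\mA_{\gamma(y),\theta(y)}f+\mG f\in C(E)\,,\qquad
\mG:=\sum_{k=0}^{A-1}b_k(y)\,\partial_{y_k}\,,\qquad f\in\mD\,.
\]
This is unambiguous, also after restriction to $S$: the power sums are
algebraically independent, and for every $n$ the set $S$ contains a nonempty
open subset of $\RR^n\times\RR^A$. On $S$, the function $\mL f$ is the
continuous extension from the dense subset $\{\|x\|_1=\gamma(y)\}$, so $\mL$ is
the operator of \cite{Gab25}.

A \emph{solution of the martingale problem} started from $z\in S$ is a
c\`adl\`ag $S$-valued process $Z=(X,Y)$ with $Z(0)=z$ such that
$f(Z(t))-\int_0^t\mL f(Z(s))\ud s$ is a martingale for every $f\in\mD$, in the
natural filtration $(\mF_t)$ of $Z$.

\begin{proposition}[The modulated PD diffusion]\label{prop_feller}
For every $z\in S$ the martingale problem has a solution, which is unique in
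law and has continuous paths. These solutions form a Feller process on $S$
whose generator is the closure of $(\mL,\mD)$.
\end{proposition}

This process is the \emph{modulated Poisson--Dirichlet diffusion}. More general
coefficients are considered in \cite[Proposition~2.1]{Gab25}. We treat those
that occur in the limit theorem.

\subsection{Scaling limit of the inclusion process}

\begin{assumption}\label{ass}
The rates $u_1,u_2\ge0$ in \eqref{eq_IP} may depend on $L$, and $u_1(0)=0$. For
some $\zeta_L=\mO(1/L)$:
\begin{enumerate}[label=(\alph*)]
\item $|L\,u_1(k)-q_k|\le\zeta_L$ and $|L\,u_2(k)-r_k|\le\zeta_L$ for
$0\le k\le A$;
\item $|u_\iota(n)-(n-A)|\le\zeta_L$ for all $n>A$ and $\iota=1,2$.
\end{enumerate}
\end{assumption}

The further condition $r_k\ge q_k>0$ of \cite{Gab25} will not be needed. Write
$\eta_i^+:=(\eta_i-A)_+$, and let $\#_k\eta$ be the number of sites with
exactly $k$ particles. Configurations are embedded into $E$ by
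\[
\pi(\eta):=\Big(\frac1N\,\widehat{\eta}^{\,+},\
\frac1L\big(\#_0\eta,\dots,\#_{A-1}\eta\big)\Big)\,,
\]
where $\widehat\eta^{\,+}$ is the decreasing rearrangement of $\eta^+$,
completed by zeros.

\begin{theorem}[{\cite[Theorem~2.2]{Gab25}}]\label{thm_main}
Let $\eta^{(L,N)}$ be generated by \eqref{eq_IP}, with rates as in
Assumption~\ref{ass}. Suppose that $\pi(\eta^{(L,N)}(0))\to(x,y)\in S$ in
probability as $N/L\to\rho$. Then
\[
\big(\pi(\eta^{(L,N)}(t))\big)_{t\ge0}\ \stackrel{d}{\longrightarrow}\
\big(X(t),Y(t)\big)_{t\ge0}\qquad\text{in }D([0,\infty),E)\,,
\]
where $(X,Y)$ is the modulated Poisson--Dirichlet diffusion started from
$(x,y)$.
\end{theorem}

\subsection*{Overview of the article}
Section~\ref{sec_unique} proves uniqueness for the martingale problem.
Section~\ref{sec_main} deduces convergence to its solution from two estimates,
which are proved in Sections~\ref{sec_cond} and~\ref{sec_gen}.
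Appendix~\ref{sec_app} uses this convergence to complete the proof of
Proposition~\ref{prop_feller}.

\subsection*{Notation}
We fix a sequence with $N/L\to\rho$, index it by $L$, and put
\[
\varepsilon_L:=\frac1L+\Big|\frac NL-\rho\Big|\,,\qquad
K=K(\eta):=\#\{i:\eta_i>A\}\,.
\]
Constants $C$, and those implicit in $\mO(\cdot)$, may depend on this sequence,
on the parameters of the model and on a test function $f$. They never depend on
$L$, on time, on the configuration or on a site.

\section{Moments of the limiting diffusion}\label{sec_unique}

Fix $n\in\NN$, and let $\Phi$ be the finite column vector of all $\varphi_\bfm$
with $|\bfm|\le n$, including the constant $1$. By \eqref{eq_Apoly},
\[
\mL\Phi=B(y)\,\Phi
\]
for a matrix $B(y)$ whose entries are polynomials in $\gamma(y)$ and
$\theta(y)$. The formulas for $b=(b_k)_{k<A}$ and $B$ define locally Lipschitz
functions on $\RR^A$. Let $(\psi_t(y),R_t(y))$ be the unique maximal solution
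of
\begin{equation}\label{eq_ode}
\dot\psi_t=b(\psi_t)\,,\quad\psi_0=y\,,\qquad\qquad
\dot R_t=B(\psi_t)R_t\,,\quad R_0=\mathrm{Id}\,.
\end{equation}

\begin{lemma}[Uniqueness]\label{lem_unique}
Every solution $(X,Y)$ of the martingale problem started from $(x,y)\in S$
satisfies, for all $s,t\ge0$,
\begin{equation}\label{eq_moments}
Y(t)=\psi_t(y)\,,\qquad
\EE\big[\Phi(X(s+t))\,\big|\,\mF_s\big]=R_t(Y(s))\,\Phi(X(s))\,.
\end{equation}
In particular, all such solutions have the same law.
\end{lemma}

\begin{proof}
Since $\mL(y_k^2)-2y_k\mL y_k=0$, the martingale
$Y_k(t)-y_k-\int_0^tb_k(Y(s))\ud s$ has zero predictable quadratic variation,
so it vanishes. Hence $Y(t)=\psi_t(y)$ for all $t$. As $Y$ is deterministic,
for $G\in\mF_s$ the vector $v(t):=\EE[\one_G\,\Phi(X(s+t))]$ satisfies
\[
v(t)=v(0)+\int_0^tB\big(\psi_u(Y(s))\big)\,v(u)\ud u\,.
\]
Thus $v(t)=R_t(Y(s))\,v(0)$, which proves \eqref{eq_moments}. Since $n$ is
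arbitrary and $\mD_X$ is an algebra, successive conditioning determines
$\EE[f_1(X(t_1))\cdots f_p(X(t_p))]$ for all $f_1,\dots,f_p\in\mD_X$. By
density, this determines the finite-dimensional distributions.
\end{proof}

\section{Outline and proof of the main result}\label{sec_main}

\subsection{The two estimates}

We start with two elementary observations. If $\pi(\eta)=(x,y)$, then $y_A$ is
the fraction of sites with \emph{at least} $A$ particles. Counting particles
therefore gives $\|x\|_1=1-\frac LN\sum_{k=0}^Ak\,y_k$. This number is
non-negative, so
\begin{equation}\label{eq_mass}
\|x\|_1=\gamma(y)+\mO(\varepsilon_L)\,.
\end{equation}
Next, Assumption~\ref{ass} implies $u_\iota(\eta_i)=\eta_i^++\mO(1/L)$ at every
site, slow or fast. Multiplying out and using $\sum_i\eta_i^+\le N$, we get
\begin{equation}\label{eq_rates}
\sum_{i,j=1}^L\big|u_1(\eta_i)u_2(\eta_j)-\eta_i^+\eta_j^+\big|=\mO(L)\,.
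\end{equation}

The theorem rests on the following two statements. They correspond to
\cite[Lemma~4.1 and Proposition~4.2]{Gab25}, here with explicit rates.

\begin{lemma}[Generator approximation]\label{lem_gen}
For every $f\in\mD$ and all $\eta\in\Omega_{L,N}$,
\[
\big|\fL(f\circ\pi)(\eta)-\mL f(\pi(\eta))\big|
\le C\Big(\frac{K(\eta)}L+\varepsilon_L\Big)\,.
\]
\end{lemma}

\begin{proposition}[Instantaneous condensation]\label{prop_cond}
For every initial distribution on $\Omega_{L,N}$ and every $T>0$,
\[
\EE\int_0^TK\big(\eta^{(L,N)}(t)\big)^2\ud t\le C(1+T)\,L\,.
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm_main}}

We use the following criterion \cite[Theorems~3.9.1, 3.9.4 and~3.10.2]{EK86}.
\begin{quote}
Let $Z_L$ be adapted c\`adl\`ag processes in a compact metric space $E$, and
let $\mD$ be a dense subalgebra of $C(E)$. Suppose that for each $f\in\mD$
there are progressive processes $g_L$ such that
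$f(Z_L(t))-\int_0^tg_L(s)\ud s$ is a martingale and
$\sup_L\EE\int_0^Tg_L(s)^2\ud s<\infty$ for all $T$. Then $(Z_L)$ is tight in
$D([0,\infty),E)$. If moreover the jump sizes of $Z_L$ tend to zero uniformly,
then every limit point has continuous paths.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Write $\eta(t)=\eta^{(L,N)}(t)$ and $Z_L(t):=\pi(\eta(t))$. For $f\in\mD$ let
$g_L(t):=\fL(f\circ\pi)(\eta(t))$. By Dynkin's formula,
$f(Z_L(t))-\int_0^tg_L(s)\ud s$ is a martingale, and by Lemma~\ref{lem_gen} the
$g_L$ are uniformly bounded. A jump changes each coordinate of $Z_L$ by
$\mO(1/L)$, since rearrangement is a contraction for the supremum norm. Hence
$(Z_L)$ is tight, and every limit point $Z$ has continuous paths.

Clearly $Z(0)=(x,y)$. For each $\delta>0$ and large $L$, \eqref{eq_mass}
confines $Z_L$ to the closed set
$\{(x',y')\in E:\|x'\|_1\le\gamma(y')+\delta\}$. Therefore $Z$ takes values in
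$S$.

Lemma~\ref{lem_gen}, Proposition~\ref{prop_cond} and the Cauchy--Schwarz
inequality give
\[
\EE\int_0^T\big|g_L(t)-\mL f(Z_L(t))\big|\ud t
\le C(1+T)\big(L^{-1/2}+\varepsilon_L\big)\longrightarrow0\,.
\]
Consequently, for $s_1,\dots,s_p\le s<t$ and $F\in C(E^p)$,
\[
\EE\Big[F\big(Z_L(s_1),\dots,Z_L(s_p)\big)
\Big(f(Z_L(t))-f(Z_L(s))-\int_s^t\mL f(Z_L(u))\ud u\Big)\Big]
\longrightarrow0\,.
\]
The functional inside the expectation is bounded, and it is continuous at every
continuous path. Its expectation under the law of $Z$ is thus zero, so $Z$
solves the martingale problem started from $(x,y)$. By Lemma~\ref{lem_unique}
all limit points have the same law, and the whole sequence converges to the
unique solution.
\end{proof}

\section{Instantaneous condensation}\label{sec_cond}

\begin{proof}[Proof of Proposition~\ref{prop_cond}]
Let $h(n):=\sum_{l=1}^n1/l$, with $h(0)=0$, and let $H(\eta):=\sum_ih(\eta_i^+)$
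as in \eqref{eq_key}. Then $0\le H\le N$, and a jump changes $H$ by at most one.
By \eqref{eq_rates},
\[
\fL H(\eta)\le\sum_{i\ne j}\eta_i^+\eta_j^+\big[H(\eta^{i,j})-H(\eta)\big]+CL\,.
\]
Only pairs of sites above the threshold contribute to the sum. Take such a pair
$\{i,j\}$, and put $m=\eta_i^+\ge1$ and $n=\eta_j^+\ge1$. The jumps $i\to j$
and $j\to i$ together contribute
\[
mn\Big(\frac1{n+1}-\frac1m+\frac1{m+1}-\frac1n\Big)
=-\frac m{n+1}-\frac n{m+1}
\le-\frac m{m+n}-\frac n{m+n}=-1\,.
\]
There are $\binom K2$ pairs, which proves \eqref{eq_key}. Dynkin's formula now
yields
\[
\EE\int_0^T\binom{K(\eta(t))}2\ud t
\le\EE\big[H(\eta(0))-H(\eta(T))\big]+CLT\le N+CLT\,.
\]
The claim follows, since $K^2=2\binom K2+K$ and $K\le L$.
\end{proof}

\section{Comparison of the generators}\label{sec_gen}

\begin{proof}[Proof of Lemma~\ref{lem_gen}]
Write $a\approx a'$ if $a-a'=\mO(K/L+\varepsilon_L)$. As $f$ is symmetric in
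$x$, we may use the unordered coordinates $x_i=\eta_i^+/N$, $i\le L$, together
with $y_k=\#_k\eta/L$, $k<A$, and regard $f$ as a polynomial in these
variables. On the convex set $\{x\ge0,\ \|x\|_1\le1\}\times S_Y$, its partial
derivatives of order at most three are $\mO(1)$. Moreover
\begin{equation}\label{eq_grad}
|\partial_{x_i}f|\le Cx_i\,,
\end{equation}
because $f$ involves only power sums of degree at least two.

Let $U_\iota:=\sum_ju_\iota(\eta_j)=N\|x\|_1+\mO(1)$. Site $i$ gains a particle
at rate $u_2(\eta_i)(U_1-u_1(\eta_i))$ and loses one at rate
$u_1(\eta_i)(U_2-u_2(\eta_i))$. Since $\#_A\eta/L=y_A-K/L$, we have
$\#_k\eta/L\approx y_k$ for all $k\le A$. Thus \eqref{eq_mass} and
Assumption~\ref{ass} give
\begin{equation}\label{eq_U}
\frac{U_\iota}L\approx\rho\,\gamma(y)\,,\qquad
U_2-U_1=\sum_{k=0}^A(r_k-q_k)\frac{\#_k\eta}L+\mO\big(\zeta_L(1+K)\big)
\approx\theta(y)\,.
\end{equation}

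Let $\Delta^{i,j}$ be the increment of $(x,y)$ from $\eta$ to $\eta^{i,j}$. Its
$\ell^1$-norm is $\mO(1/L)$, and the total jump rate is at most
$U_1U_2=\mO(L^2)$. By Taylor's theorem, with an error $\mO(1/L)$,
\begin{equation}\label{eq_taylor}
\begin{aligned}
\fL(f\circ\pi)\approx{}&\sum_{i=1}^L\partial_{x_i}f\;\fL x_i
+\sum_{k=0}^{A-1}\partial_{y_k}f\;\fL y_k\\
&+\frac12\sum_{i,j=1}^Lu_1(\eta_i)u_2(\eta_j)\,
D^2f\big[\Delta^{i,j},\Delta^{i,j}\big]\,.
\end{aligned}
\end{equation}
We evaluate the three sums in turn.

\medskip\noindent\textit{Drift of the clusters.}
By \eqref{eq_grad}, only sites with $x_i>0$ matter. For these,
$u_\iota(\eta_i)=Nx_i+\mO(1/L)$ and \eqref{eq_U} give
\[
\fL x_i=\frac{u_2(\eta_i)U_1-u_1(\eta_i)U_2}N
=-(U_2-U_1)\,x_i+\mO(1/L)\approx-\theta(y)\,x_i\,.
\]
Since $\sum_i|\partial_{x_i}f|\le C$, the first sum is
$\approx-\theta(y)\sum_ix_i\,\partial_{x_i}f$.

\medskip\noindent\textit{Drift of the slow phase.}
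By \eqref{eq_U}, a site with $n\le A$ particles gains one at rate
$\approx\rho\gamma(y)r_n$ and loses one at rate $\approx\rho\gamma(y)q_n$. The
fraction of such sites is $\approx y_n$. Applying $\fL$ to each term of
$y_k=\frac1L\sum_i\one_{\eta_i=k}$, we find for $k<A$
\[
\fL y_k\approx\rho\,\gamma(y)
\big(q_{k+1}y_{k+1}+r_{k-1}y_{k-1}-(q_k+r_k)y_k\big)=b_k(y)\,.
\]
So the second sum is $\approx\mG f$.

\medskip\noindent\textit{Second-order term.}
Each $D^2f[\Delta^{i,j},\Delta^{i,j}]$ is $\mO(L^{-2})$. By \eqref{eq_rates} we
may therefore replace the rates by $\eta_i^+\eta_j^+$, at a cost $\mO(1/L)$. If
$\eta_i^+\eta_j^+>0$, the jump leaves $y$ unchanged and moves mass $1/N$ from
$x_i$ to $x_j$. The third term of \eqref{eq_taylor} is thus
\[
\approx\frac12\sum_{i,j}x_ix_j\,(\partial_{x_j}-\partial_{x_i})^2f
=\sum_{i,j}x_i\big(\|x\|_1\,\delta_{i,j}-x_j\big)\,
\partial_{x_i}\partial_{x_j}f\,.
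\]

Altogether, $\fL(f\circ\pi)\approx\mA_{\|x\|_1,\theta(y)}f+\mG f$. Here
\eqref{eq_A} and \eqref{eq_Apoly} agree, because the first parameter equals
$\|x\|_1$. The expression \eqref{eq_Apoly} is a polynomial in that parameter
with bounded coefficients, so by \eqref{eq_mass} we may replace $\|x\|_1$ by
$\gamma(y)$.
\end{proof}

\begin{remark}
The same proof covers $\zeta_L=o(L^{-1/2})$, a relaxation of the kind raised in
\cite[Remark~4.3]{Gab25}. In that case
$u_\iota(\eta_i)=\eta_i^++\mO(L^{-1}+\zeta_L\one_{\eta_i>A})$, so the
right-hand side of \eqref{eq_rates} becomes $\mO(L+\zeta_LLK)$. By Young's
inequality, \eqref{eq_key} turns into $\fL H\le-K^2/4+C(L+\zeta_L^2L^2)$, whence
\[
\EE\int_0^TK(\eta(t))^2\ud t\le C(1+T)\big(L+\zeta_L^2L^2\big)\,.
\]
Each step of the proof of Lemma~\ref{lem_gen} acquires an additional error
$\mO(\zeta_L(1+K))$. Since $(L^{-1}+\zeta_L)^2(L+\zeta_L^2L^2)\to0$, we obtain
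$\EE\int_0^T|g_L(t)-\mL f(Z_L(t))|^2\ud t\to0$. This suffices both for
tightness and for the identification of the limit in Section~\ref{sec_main}.
\end{remark}

\appendix
\section{The limit as a Feller process}\label{sec_app}

\begin{proof}[Proof of Proposition~\ref{prop_feller}]
Uniqueness is Lemma~\ref{lem_unique}.

\medskip\noindent\textit{Existence.}
Let $(x,y)\in S$. If $\gamma(y)=0$, then $x=0$ and $\mL f(x,y)=0$ for all
$f\in\mD$, so the constant path is a solution. Suppose $\gamma(y)>0$, and take
the rates of Assumption~\ref{ass} with $\zeta_L=0$. The proof of
Theorem~\ref{thm_main} produces a continuous solution as soon as there are
configurations with $\pi(\eta)\to(x,y)$.

To find them, let $\ell:=\lfloor\sqrt L\rfloor$ and put $A$ particles on each
of the sites $1,\dots,\ell$. Put at most $A$ on each other site, so that the
fraction of sites with $k$ particles tends to $y_k$ for $0\le k\le A$. The
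number $N'$ of particles left over satisfies $N'/N\to\gamma(y)$. Add
$\lfloor N'x_i/\gamma(y)\rfloor$ of them to site $i\le\ell$, which is possible
because $\|x\|_1\le\gamma(y)$. Deal out the rest cyclically to the sites
$1,\dots,\ell$, starting at site $1$. This last step adds at most $N/\ell+1$
particles per site. Hence $\eta^+$ is non-increasing and $\eta_i^+/N\to x_i$
for every $i$, as required.

\medskip\noindent\textit{Feller property.}
By existence and Lemma~\ref{lem_unique}, the solution of \eqref{eq_ode} is
global for every $y\in S_Y$. Put $P_tf(z):=\EE_z[f(Z(t))]$. If
$f=g(y)\varphi_\bfm(x)$ with a polynomial $g$, then \eqref{eq_moments} gives
\begin{equation}\label{eq_Pt}
P_tf(x,y)=g(\psi_t(y))\,\big(R_t(y)\Phi(x)\big)_\bfm\,,\qquad
\EE_z\big[f(Z(s+t))\,\big|\,\mF_s\big]=P_tf(Z(s))\,.
\end{equation}
The first expression is jointly continuous in $(t,x,y)$. Joint continuity and
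the second identity extend to all $f\in C(S)$ by linearity and density. So
$(P_t)$ is a Feller semigroup, and $Z$ is the associated Markov process. Its
generator extends $\mL$, because $P_tf-f=\int_0^tP_s\mL f\ud s$ for $f\in\mD$.

\medskip\noindent\textit{The generator.}
We use the core criterion \cite[Proposition~1.3.3]{EK86}: if $D_0\subset D$ are
dense subspaces of the domain of the generator of a strongly continuous
contraction semigroup $(P_t)$, and $P_tD_0\subset D$ for all $t$, then $D$ is a
core. Take $D_0=\mD$, and let $D$ be the domain of the closure of $\mL$. It
remains to check that $P_t\mD\subset D$.

By \eqref{eq_Pt}, for $f\in\mD$ the function $P_tf$ is a finite sum of terms
$c(y)\varphi_\bfm(x)$. For $A=0$ the coefficients $c$ are constants and we are
done. For $A\ge1$, the functions $b$ and $B$ are locally Lipschitz, and smooth
off the hyperplane $\Sigma:=\{y\in\RR^A:\sum_{k=0}^Ak\,y_k=\rho\}$. Since $b=0$
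on $\Sigma$, trajectories starting off $\Sigma$ never meet it. By the
dependence of solutions of \eqref{eq_ode} on initial data, $c$ is therefore
Lipschitz in a neighbourhood of $S_Y$, and $C^1$ off $\Sigma$.

Mollify $c$ and approximate the mollifications in $C^1$ by polynomials. This
gives polynomials $c_j\to c$, uniformly on $S_Y$, whose gradients are uniformly
bounded on $S_Y$ and converge uniformly on compact subsets of
$S_Y\setminus\Sigma$. As $b$ is continuous and vanishes on $\Sigma$, the
sequence $b\cdot\nabla c_j$ converges uniformly on $S_Y$. Hence
$\mL(c_j\varphi_\bfm)=c_j\,\mL\varphi_\bfm+(b\cdot\nabla c_j)\,\varphi_\bfm$
converges uniformly on $S$, and $c\,\varphi_\bfm\in D$.
\end{proof}

\end{document}
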